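\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}

\title{Determination of a stationary metric by boundary measurements: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eskin's theorem that the hyperbolic Dirichlet-to-Neumann operator determines a time-independent Lorentzian metric, together with unknown obstacles, up to a change of the space variables and a shift of time depending on the point. This theorem is the basis of his treatment of the optical Aharonov-Bohm effect. Apart from standard linear theory, the proof uses only Tataru's unique continuation theorem.
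\end{abstract}

\section{Introduction.}

Light in a steadily moving medium obeys the wave equation of a Lorentzian metric that is independent of time. The flow enters through the mixed terms $g_{0j}\,dt\,dx_j$ and acts on the waves much as a magnetic potential acts on an electron. Eskin [E3, Theorem 2.3] proved that the Dirichlet-to-Neumann (DN) operator determines such a metric up to the natural changes of variables. He concluded that the optical Aharonov-Bohm effect can be detected from the boundary. The purpose of this paper is to simplify the proof of his theorem.

Without mixed terms, results of this kind come from the Boundary Control (BC) method of Belishev (see [B], [BK], [KKL]). Eskin developed a variant of it in [E1], [E2], and adapted this variant to mixed terms in [E3]. In [E4] he simplified some of the lemmas and treated coefficients analytic in time, under a geometric control condition. For time-dependent metrics under other hypotheses see [AFO], [ORS], [CJLT], and for counterexamples see [OS].

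The proofs in [E3], [E4] are the only ones known to us that allow general mixed terms. They work on a characteristic surface. The proof in [E3] requires a Goursat problem, a comparison of Sobolev norms on that surface, a density lemma, and the recovery of normal derivatives of the coefficients at the boundary. The coefficients are then identified in several stages. Finally, the local changes of variables are extended to global diffeomorphisms while subdomains are removed one after another.

None of these steps occurs below. The DN operator gives a unitary map $U$ between the spaces of finite energy waves of the two metrics, and $U$ preserves the symplectic form. Let $E$ be the surface of codimension two where a wave front leaving the boundary meets a wave front returning to it. The key observation (Lemma \ref{lma:edge}) is that
\begin{center}
{\it a wave $u$ vanishes on $E$ if and only if $Uu$ vanishes on $\hat E$.}
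\end{center}
This is proved by cutting the Cauchy data in two along $E$. It follows that the trace of $Uu$ depends only on the trace of $u$. Testing with a thin pulse shows that one trace is a multiple of the other. So the two equations have the same solutions near the boundary up to a factor, and this gives the metric there. The same local result, applied to small spheres, continues the isometry through the domain.

Several ingredients are borrowed. The coordinates in \S 3 are those of [E3]. Computing inner products from the boundary data, and the resulting unitary map, are basic to the BC-method. Formula (\ref{eq:factor}) is a relative of Belishev's amplitude formula [B] and of formula (3.44) in [E3]. The description of a symplectic complement by supports is familiar from the theory of free fields [A]. Lemma \ref{lma:bdry} is the leading order case of boundary determination by geometric optics (cf. [SY]). In the global step we match points by the values of solutions, as Lassas, Liimatainen and Salo [LLS] do for harmonic functions (cf. also [LTU]). We also move the data to interior balls, as in [KKL], [LO], [KOP]. We prove all that we need of these ideas. What seems to be new is Lemma \ref{lma:edge} and the way it is used.

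In \S 2 we state the theorem and list the standard facts on which the proof rests. The local step is in \S 3 and the global step is in \S 4.

\section{The inverse problem for a stationary metric.}

Let $\Omega=\Omega_0\setminus\bigcup_{j}\overline\Omega_j$ be a smooth bounded connected domain in $\R^n$, $n\geq 2$. The obstacles $\overline\Omega_j\subset\Omega_0$ are disjoint and finite in number. We write $t=x_0$ and $x=(x_1,\dots,x_n)$. Let $g$ be a smooth Lorentzian metric on $\R\times\overline\Omega$, independent of $t$. Put $|g|=|\det[g_{jk}]|$ and $\langle\xi,\eta\rangle=\sum_{j,k=0}^ng^{jk}\xi_j\eta_k$. We call $g$ {\it admissible} if
\begin{equation}\label{eq:adm}
g^{00}>0\quad\mbox{and}\quad [g^{jk}]_{j,k=1}^n\ \mbox{is negative definite.}
\end{equation}
These are the conditions (2.2), (2.3) of [E3]. By Cramer's rule they give $g_{00}>0$, so the vector $\partial_t$ is time-like. Let
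$$
Lu=\sum_{j,k=0}^n\frac1{\sqrt{|g|}}\,\partial_j\big(\sqrt{|g|}\,g^{jk}\partial_ku\big),
\qquad
Nu=\frac{\langle du,\nu\rangle}{|\langle\nu,\nu\rangle|^{1/2}},
$$
where $\nu$ is the outward conormal to the boundary. Thus $N$ is the derivative along the inward unit normal of $g$. All functions will be real-valued.

For $f\in C_0^\infty(\R\times\partial\Omega_0)$ let $u^f$ be the solution of $Lu=0$ that vanishes for $t\ll0$, equals $f$ on $\R\times\partial\Omega_0$, and is zero on the boundaries of the obstacles. The DN operator is $\Lambda f=Nu^f|_{\R\times\partial\Omega_0}$.

Let $\hat\Omega$ be a second such domain with the same $\Omega_0$ and with its own obstacles, and let $\hat g$ be a metric on $\R\times\overline{\hat\Omega}$. Objects belonging to $\hat g$ carry a hat. By a {\it stationary isometry} we mean a smooth map
\begin{equation}\label{eq:map}
\psi(t,x)=(t+a(x),\varphi(x))\quad\mbox{with}\quad\psi^*\hat g=g.
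\end{equation}

\begin{theorem}[Eskin]\label{theo:main}
Let $g$ and $\hat g$ be admissible, and let $\Lambda=\hat\Lambda$ on $\R\times\partial\Omega_0$. Then there is a stationary isometry (\ref{eq:map}) such that $\varphi$ is a diffeomorphism of $\overline\Omega$ onto $\overline{\hat\Omega}$, $a\in C^\infty(\overline\Omega)$, and $\varphi(x)=x$, $a(x)=0$ on $\partial\Omega_0$.
\end{theorem}

{\bf Remark 2.1.} The restriction $n\geq2$, tacit in [E3], is necessary. For $n=1$ one can multiply $g$ by any positive function of $x$ equal to $1$ near the boundary without changing $\Lambda$.

\medskip
{\bf Remark 2.2.} Let $\eta=g_{00}^{-1}\sum_{j\geq1}g_{0j}dx_j$. Then (\ref{eq:map}) gives $\eta=\varphi^*\hat\eta+da$. So the circulations of $\eta$ and $\hat\eta$ along corresponding closed paths are equal. This is the optical Aharonov-Bohm effect in the sense of [E3].

\medskip
We now list the facts that we use without proof. Here and in \S 3, $X$ is the closure of any smooth bounded connected domain in $\R^n$, and $g$ is admissible on $\R\times X$. Denote by $\gamma$ the metric induced on $\R\times\partial X$, and by $dV$, $dA$ the volume elements of $g$, $\gamma$. Define the energy form and the symplectic form at time $t$ by
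\begin{align*}
\EE_t(u,v)&=\int_X\Big(g^{00}u_tv_t-\sum_{j,k=1}^ng^{jk}\partial_ju\,\partial_kv\Big)\sqrt{|g|}\,dx,\\
\omega_t(u,v)&=\int_X\big(v\langle dt,du\rangle-u\langle dt,dv\rangle\big)\sqrt{|g|}\,dx.
\end{align*}
By (\ref{eq:adm}), $\EE_t(u,u)^{1/2}$ is an equivalent norm on the Cauchy data $(u,u_t)\in H_0^1(X)\times L^2(X)$. The form $\omega_t$ is continuous in this norm.

The initial-boundary value problem is well posed (see [H1, \S 24.1]). A smooth source and smooth Dirichlet data that vanish for $t\ll0$ produce a unique smooth solution that vanishes for $t\ll 0$. With zero Dirichlet data, a source in $L^2$ and Cauchy data in $H^1_0\times L^2$ at $t=t_0$ produce a unique solution of finite energy. On a bounded interval $I\ni t_0$ it satisfies
\begin{equation}\label{eq:est}
\sup_{t\in I}\EE_t(u,u)+\|Nu\|^2_{L^2(I\times\partial X)}\leq C_I\big(\EE_{t_0}(u,u)+\|Lu\|^2_{L^2(I\times X)}\big).
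\end{equation}
It is smooth if $Lu=0$ and the Cauchy data are smooth and supported in the interior. We also use the finite speed of propagation, in the form stated in \S 3.

For $I=(t_1,t_2)$, integration by parts gives
\begin{equation}\label{eq:green}
\int_{I\times X}(vLu-uLv)\,dV=\omega_t(u,v)\Big|_{t_1}^{t_2}+\int_{I\times\partial X}(vNu-uNv)\,dA,
\end{equation}
and, when $Lu=Lv=0$,
\begin{equation}\label{eq:energy}
\EE_t(u,v)\Big|_{t_1}^{t_2}=-\int_{I\times\partial X}(u_tNv+v_tNu)\,dA.
\end{equation}
By (\ref{eq:est}) and density, these identities remain valid for finite energy solutions with zero Dirichlet data.

The only deep result we need is the following theorem of Tataru [T]; see also [RZ], [H2]. That (\ref{eq:adm}) implies the hypotheses of these papers is checked in [LL, \S 1.2].

\begin{theorem}[Tataru]\label{theo:T}
Let $g$ be admissible, and let $u\in H^1_{loc}$ solve $Lu=0$ near a point $p$. Let $\phi$ be smooth, with $\langle d\phi,d\phi\rangle\neq0$ at $p$. If, near $p$, $u$ vanishes on one side of the surface $\phi=\phi(p)$, then $u=0$ near $p$.
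\end{theorem}

In other words, $\langle d\phi,d\phi\rangle=0$ at every local extremum of $\phi|_{\supp u}$. We shall also use this at the boundary. If $u=Nu=0$ on an open part of the boundary, we extend $g$ admissibly across that part and extend $u$ by zero. By (\ref{eq:green}) the extension is an $H^1_{loc}$ solution.

\begin{lemma}\label{lma:uc}
Let $O$ be open and connected, and let $u\in H^1_{loc}$ solve $Lu=0$ in $\R\times O$. Suppose that $u=0$ over a nonempty open subset of $O$ for all $t$, or that $u=Nu=0$ over a nonempty smooth open piece of $\partial O$ for all $t$. Then $u=0$.
\end{lemma}

\begin{proof}
The extension by zero reduces the second case to the first. By a chain of balls, it is enough to pass from a ball $|x-x_*|<\rho_1$ to a larger ball $|x-x_*|<\rho_2$ whose closure lies in $O$. Suppose that $\supp u$ has a point $(t_0,x)$ over the larger ball. For small $\e>0$, the function
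$$
\phi=|x-x_*|+\e\sqrt{1+(t-t_0)^2}
$$
attains its minimum on $\supp u\cap\{|x-x_*|\leq\rho_2\}$ at a point with $\rho_1\leq|x-x_*|<\rho_2$. There $\langle d\phi,d\phi\rangle<0$ by (\ref{eq:adm}), if $\e$ is small enough. This contradicts Theorem \ref{theo:T}.
\end{proof}

Call $t+b(x)$ a {\it time function} if $\langle dt+db,dt+db\rangle>0$. Taking it as a new time variable preserves (\ref{eq:adm}) and the form of the maps (\ref{eq:map}). It does not affect $L$, $N$, or the condition of vanishing for $t\ll0$.

\begin{lemma}\label{lma:time}
Let $Y$ be a point of $X$ or a union of components of $\partial X$. Let $b$ be smooth near $Y$ and constant on $Y$, with $\langle dt+db,dt+db\rangle>0$ on $Y$. Then there is a time function on $\R\times X$ equal to $t+b$ near $\R\times Y$.
\end{lemma}

\begin{proof}
We may assume $b|_Y=0$. Let $\ell$ be the Euclidean distance to $Y$. Take a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $b_\e=\zeta(-\e\log\ell)\,b$. The support of $b_\e$ shrinks to $Y$ as $\e\to0$. Since $|b|\leq C\ell$, we have $db_\e=\zeta\,db+O(\e)$. By (\ref{eq:adm}), $\langle dt+\xi,dt+\xi\rangle$ is a concave function of the spatial covector $\xi$. Near $Y$ it has a positive lower bound at $\xi=0$ and at $\xi=db$, and hence at $\xi=\zeta\,db$. So $t+b_\e$ is a time function for small $\e$.
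\end{proof}

\section{The proof of the main theorem: the local step.}

Consider two pairs $(X,g)$ and $(\hat X,\hat g)$. Let $S$ be a nonempty union of components of $\partial X$, identified by a diffeomorphism with a union of components of $\partial\hat X$. Define $u^f$ and $\Lambda$ as in \S 2, with $S$ in place of $\partial\Omega_0$ and with zero Dirichlet data on the rest of the boundary.

\begin{theorem}\label{theo:loc}
If $\Lambda=\hat\Lambda$ on $\R\times S$, then there are collar neighborhoods $C$, $\hat C$ of $S$ in $X$, $\hat X$ and a bijective stationary isometry $\R\times C\to\R\times\hat C$ that is the identity on $\R\times S$.
\end{theorem}

We begin with the coordinates. At a point of $S$, the polynomial $\mu\mapsto\langle dt+\mu\nu,dt+\mu\nu\rangle$ has one positive and one negative root, by (\ref{eq:adm}). Hence the eikonal equation $\langle d\tau,d\tau\rangle=0$ has smooth solutions $t+\phi_+(x)$ and $t-\phi_-(x)$ near $S$, where $\phi_\pm$ vanish on $S$ and have positive inward derivatives. Put
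$$
r=\tfrac12(\phi_++\phi_-),\qquad t'=t+\tfrac12(\phi_+-\phi_-).
$$
The covectors $dt'\pm dr$ are null, so
\begin{equation}\label{eq:null}
\langle dt',dr\rangle=0,\qquad\langle dt',dt'\rangle=-\langle dr,dr\rangle>0.
\end{equation}
By Lemma \ref{lma:time}, $t'$ extends from a neighborhood of $S$ to a time function on $\R\times X$. It equals $t$ on $\R\times S$. From now on we use it as the time variable and call it $t$.

Let $\tau=t-r$. For functions $A(x)$, the formula $ZA=\langle d\tau,dA\rangle$ defines a vector field $Z$ near $S$, and $Zr>0$ by (\ref{eq:null}). Let $y(x)\in S$ be the starting point of the integral curve of $Z$ through $x$. Then $(r,y)\in[0,\delta)\times S$ are coordinates in a collar $C$. We do the same for $\hat g$, with the same small $\delta$, and identify $C$ with $\hat C$ by these coordinates. We must prove that $g=\hat g$ on $\R\times C$.

Since $t\pm r$ are characteristic, the finite speed of propagation reads as follows.
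\begin{itemize}
\item[(F)] Let $u$ be a finite energy solution of $Lu=0$ in $\R\times C$ that vanishes on $\R\times S$, and let $\rho<\delta$. If $u=u_t=0$ for $t=t_0$, $r<\rho$, then $u=0$ for $|t-t_0|+r<\rho$.
\end{itemize}

Next we construct thin pulses. Let $m(r,y)>0$ solve the ordinary differential equation $2Zm+mL\tau=0$ with $m=1$ on $S$. Fix $\beta\in C_0^\infty(-1,1)$ with $\beta(0)=1$. For $\chi\in C^\infty(S)$ put
$$
f_\e=\beta(t/\e)\chi(y),\qquad z_\e=\beta(\tau/\e)\,\chi(y)\,m(r,y).
$$
Let $0<\rho<\delta$. For $t\leq\rho$ and small $\e$, the function $z_\e$ is supported in $r\leq\rho+\e<\delta$, and we extend it by zero. The eikonal equation, the equation for $m$, and $Z\chi=0$ give
$$
Lz_\e=\beta(\tau/\e)L(\chi m).
$$
The $L^2$ norm of this function is $O(\e^{1/2})$. The difference $u^{f_\e}-z_\e$ has zero Dirichlet data and vanishes for $t\leq-\e$. So (\ref{eq:est}) gives
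\begin{equation}\label{eq:pulse}
\|(u^{f_\e}-z_\e)|_{t=\rho}\|_{H^1(X)}+\|\Lambda f_\e-Nz_\e\|_{L^2((-\infty,\rho)\times S)}=O(\e^{1/2}).
\end{equation}

\begin{lemma}\label{lma:bdry}
We have $\gamma=\hat\gamma$ on $\R\times S$. In particular $dA=d\hat A$ there.
\end{lemma}

\begin{proof}
Take $\chi=1$ in (\ref{eq:pulse}). Then $\Lambda f_\e=\e^{-1}\beta'(t/\e)N\tau+O(\e^{1/2})$ in $L^2$, and likewise for $\hat\Lambda f_\e$. The $L^2$ norm of $\e^{-1}\beta'(t/\e)$ tends to infinity, so $N\tau=\hat N\tau$ on $S$. Splitting the null covector $d\tau$ into its tangential and normal parts, we get $(N\tau)^2=\gamma^{-1}(dt,dt)$. Therefore $\gamma^{-1}(dt,dt)=\hat\gamma^{-1}(dt,dt)$.

Now let $\theta\in C^\infty(S)$, and extend it smoothly to $X$ and to $\hat X$. For small $|s|$, $t+s\theta$ is a time function for both metrics. Repeating the argument with this time function, we find that the quadratic forms $\gamma^{-1}$ and $\hat\gamma^{-1}$ agree on $dt+s\,d\theta$. Since $\theta$ is arbitrary, they are equal.
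\end{proof}

Let $\HH$ be the space of finite energy solutions of $Lu=0$ in $\R\times X$ that vanish on all of $\R\times\partial X$. By (\ref{eq:green}) and (\ref{eq:energy}), $\EE_t$ and $\omega_t$ are independent of $t$ on $\HH$, and we drop the subscript. With the inner product $\EE$, $\HH$ is a Hilbert space. Let $w^f$ be the element of $\HH$ that equals $u^f$ at all times later than the support of $f$.

\begin{lemma}\label{lma:U}
There is a unitary operator $U:\HH\to\hat\HH$ with $Uw^f=\hat w^f$ for all $f$. It preserves the symplectic form, and $\hat N(Uu)=Nu$ on $\R\times S$ for all $u\in\HH$.
\end{lemma}

\begin{proof}
All integrals in this proof are over $\R\times S$. For $u\in\HH$, (\ref{eq:green}) and (\ref{eq:energy}) give
\begin{equation}\label{eq:pair}
\omega(w^f,u)=\int fNu\,dA,\qquad\EE(w^f,u)=-\int f_tNu\,dA.
\end{equation}
Suppose that $u$ is orthogonal to all $w^f$. Then $Nu$ is independent of $t$ on $\R\times S$. Lemma \ref{lma:uc}, applied to $u(t+s,x)-u(t,x)$, shows that $u$ is independent of $t$. By (\ref{eq:adm}) the equation for $u$ is then elliptic and coercive, so $u=0$. Thus the $w^f$ are dense in $\HH$. Likewise the $\hat w^f$ are dense in $\hat\HH$.

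The same two identities give
$$
\EE(w^f,w^f)=-2\int f_t\,\Lambda f\,dA,\qquad\omega(w^f,w^h)=\int(f\Lambda h-h\Lambda f)\,dA.
$$
By Lemma \ref{lma:bdry}, the right hand sides are the same for $g$ and $\hat g$. Hence $w^f\mapsto\hat w^f$ is well defined and extends to a unitary operator that preserves the symplectic form. The last assertion follows from the first formula in (\ref{eq:pair}).
\end{proof}

Fix $0<\rho<\delta$, and let $E=\{t=r=\rho\}$. This is a copy of $S$, along which the fronts $t-r=0$ and $t+r=2\rho$ meet. Each $u\in\HH$ has a trace $u|_E\in H^{1/2}(S)$.

\begin{lemma}\label{lma:edge}
For $u\in\HH$, we have $u|_E=0$ if and only if $(Uu)|_{\hat E}=0$.
\end{lemma}

\begin{proof}
Let
$$
K=\{u\in\HH:\ Nu=0\ \mbox{on}\ (0,2\rho)\times S\},\qquad
K'=\{v\in\HH:\ \omega(K,v)=0\}.
$$
By Lemma \ref{lma:U}, $UK=\hat K$ and $UK'=\hat K'$. So it is enough to prove, for either metric, that
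\begin{equation}\label{eq:split}
K+K'=\{u\in\HH:\ u|_E=0\}.
\end{equation}
The surface $r=\rho$ divides the interior of $X$ into $X_-=\{0<r<\rho\}$ and a remaining open set $X_+$. All Cauchy data in this proof are taken at $t=\rho$.

We claim that $K$ consists of the waves whose Cauchy data vanish in $X_-$. Such waves belong to $K$ by (F). Conversely, let $u\in K$, and extend it by zero across $(0,2\rho)\times S$. The function
$$
\phi=(t-r)(2\rho-t-r)
$$
is positive on $D=\{r\geq0,\ |t-\rho|+r<\rho\}$ and vanishes on the rest of the compact set $\overline D$. If $\supp u$ met $D$, then $\phi|_{\supp u}$ would have a positive local maximum at a point of $D$. But at such a point (\ref{eq:null}) gives
$$
\langle d\phi,d\phi\rangle=-4\phi\,\langle dt,dt\rangle\neq0,
$$
contrary to Theorem \ref{theo:T}. Thus $u=0$ in $D$, and the claim follows.

Next, $K'$ consists of the waves whose Cauchy data vanish in $X_+$. Such waves belong to $K'$ by the formula for $\omega_\rho$. Conversely, let $v\in K'$. Pairing $v$ with waves that have data $(0,u_1)$, $u_1\in C_0^\infty(X_+)$, we get $v=0$ in $X_+$. Pairing it with waves that have data $(u_0,0)$, $u_0\in C_0^\infty(X_+)$, we then get $v_t=0$ in $X_+$.

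It follows that the elements of $K$ and $K'$ have zero trace on $E$. Conversely, let $u|_E=0$. Then the products of the Cauchy data of $u$ with the characteristic functions of $X_+$ and $X_-$ are still in $H_0^1\times L^2$. They give a decomposition of $u$ into an element of $K$ and an element of $K'$. This proves (\ref{eq:split}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:loc}]
The trace map $\HH\to H^{1/2}(S)$, $u\mapsto u|_E$, has a bounded right inverse. So by Lemma \ref{lma:edge} there is a bounded operator $T$ on $H^{1/2}(S)$ with
$$
(Uu)|_{\hat E}=T(u|_E),\qquad u\in\HH.
$$
Take $u=w^{f_\e}$, so that $Uu=\hat w^{f_\e}$. On $E$ we have $z_\e=\chi\,m(\rho,\cdot)$ for every $\e$. Letting $\e\to0$ and using (\ref{eq:pulse}) for both metrics, we get
$$
T\big(\chi\,m(\rho,\cdot)\big)=\chi\,\hat m(\rho,\cdot),\qquad\chi\in C^\infty(S).
$$
Hence $T$ is the multiplication by $\hat m/m$. The number $\rho$ and the origin of time are arbitrary. Therefore
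\begin{equation}\label{eq:factor}
u=\lambda\,Uu\quad\mbox{in }\R\times C\quad\mbox{for all }u\in\HH,\qquad\mbox{where }\lambda=m/\hat m.
\end{equation}
The function $\lambda$ is smooth, positive, independent of $t$, and equal to $1$ on $S$.

Put $c=\hat g^{00}/g^{00}$. The operator $\lambda\hat L\lambda^{-1}-cL$ has no term $\partial_t^2$. So it equals $P_0+P_1\partial_t$, where $P_0$, $P_1$ are differential operators in $x$. By (\ref{eq:factor}) it annihilates every $u\in\HH$. The Cauchy data of $u$ can be any smooth functions supported in the interior, so $P_0=P_1=0$. Thus
\begin{equation}\label{eq:conf}
\lambda\hat L\lambda^{-1}=cL\quad\mbox{in }\R\times C.
\end{equation}
Comparing principal parts, we get $\hat g=c^{-1}g$. Lemma \ref{lma:bdry} now gives $c=1$ on $S$, so that $\hat N=N$. Applying (\ref{eq:conf}) to $\lambda$, we get $L\lambda=0$.

It remains to show that $c=1$ in $C$. Let $f$ be supported in $0<t<\rho$. By (\ref{eq:conf}), $u^f-\lambda\hat u^f$ solves $Lu=0$ in $\R\times C$. It vanishes on $\R\times S$ and for $t\leq0$. By (F), it vanishes for $|t|+r<\rho$. Its normal derivative on $S$ is $\Lambda f-\hat\Lambda f-fN\lambda$, and hence $N\lambda=0$. Lemma \ref{lma:uc}, applied to $\lambda-1$ in each component of $C$, gives $\lambda=1$. Now (\ref{eq:conf}) reads $\hat L=cL$, while direct computation from $\hat g=c^{-1}g$ gives
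$$
\hat Lu=cLu-\frac{n-1}2\langle dc,du\rangle.
$$
Since $n\geq2$, we have $dc=0$, and so $c=1$.
\end{proof}

The class of admissible metrics and the form (\ref{eq:map}) are invariant under $t\mapsto-t$. So Theorem \ref{theo:loc} also holds for the {\it backward} DN operators, defined by the solutions that vanish for $t\gg0$.

\section{The proof of the main theorem: the global step.}

We return to the setting of Theorem \ref{theo:main}, so that $f\in C_0^\infty(\R\times\partial\Omega_0)$. The first lemma will ensure that local isometries fit together.

\begin{lemma}\label{lma:sep}
Let $p_j=(t_j,q_j)$ be finitely many distinct points of $\R\times\Omega$. Then the functionals $f\mapsto u^f(p_j)$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum c_ju^f(p_j)=0$ for all $f$. Translating $f$ in time, we get $\sum c_ju^f(t+t_j,q_j)=0$ for all $t$. The derivatives $\partial_t^ku^f$ have constant energy for large $t$. So, by elliptic regularity in $x$, all derivatives of $u^f$ are bounded.

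For real $s$, define the operator $L_s$ in $\Omega$ by $L_sv=e^{-st}L(e^{st}v)$. It is elliptic. It is also coercive on $H_0^1(\Omega)$, because its mixed terms are skew-symmetric with respect to $\sqrt{|g|}\,dx$. Its transpose is $L_{-s}$. For $s>0$ the function $v=\int e^{-st}u^fdt$ satisfies
$$
L_sv=0,\qquad\sum c_je^{st_j}v(q_j)=0.
$$
It vanishes on the boundaries of the obstacles, and $v|_{\partial\Omega_0}$ can be any smooth function.

Let $w$ solve $L_{-s}w=\sum c_je^{st_j}\delta_{q_j}$ with $w|_{\partial\Omega}=0$, the delta functions being taken with respect to $\sqrt{|g|}\,dx$. This $w$ is a combination of Green's functions and is smooth away from the points $q_j$. Green's formula for $v$ and $w$ gives $Nw=0$ on $\partial\Omega_0$. The complement of the points $q_j$ in $\Omega$ is connected, since $n\geq2$. So Lemma \ref{lma:uc}, applied to $e^{-st}w$, shows that $w$ is supported at these points. If $w\neq0$, then $L_{-s}w$ contains derivatives of delta functions of order at least two, which is false. Hence $\sum c_je^{st_j}\delta_{q_j}=0$ for all $s>0$, and all $c_j$ vanish.
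\end{proof}

\begin{lemma}\label{lma:reg}
Let $O$ be $\Omega$ or an open ball in $\Omega$. Every stationary isometry $\psi:\R\times O\to\R\times\hat\Omega$ extends smoothly to $\R\times\overline O$.
\end{lemma}

\begin{proof}
The map $\psi$ preserves the metric and the time-like field $\partial_t$. So it carries the Riemannian metric $2g_{00}^{-1}g(\partial_t,\cdot)^2-g$ to its analogue for $\hat g$. Hence the first derivatives of $\psi$ are bounded. The transformation law of the Christoffel symbols,
\begin{equation}\label{eq:chr}
\partial_i\partial_j\psi^k=\sum_l\Gamma_{ij}^l\,\partial_l\psi^k-\sum_{p,q}\hat\Gamma^k_{pq}(\psi)\,\partial_i\psi^p\,\partial_j\psi^q,
\end{equation}
then bounds all higher derivatives by induction. Since $O$ has a smooth boundary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Consider the stationary isometries $\psi:\R\times O\to\R\times\hat\Omega$, with $O\subset\Omega$ open, that satisfy
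\begin{equation}\label{eq:match}
u^f=\hat u^f\circ\psi\quad\mbox{for all }f.
\end{equation}
By Lemma \ref{lma:sep} for $\hat\Omega$, any two of them agree where both are defined. So they form a single map $\psi$, defined over an open set $V_0\subset\Omega$. By Lemma \ref{lma:sep} for $\Omega$, $\psi$ is injective, and therefore so is $\varphi$.

Theorem \ref{theo:loc} gives a stationary isometry between collars of $\partial\Omega_0$ that is the identity on $\R\times\partial\Omega_0$. For this isometry, the two sides of (\ref{eq:match}) solve the same equation and have the same Dirichlet and Neumann data on $\R\times\partial\Omega_0$. So (\ref{eq:match}) holds by Lemma \ref{lma:uc}. Thus $V_0$ contains the interior of the collar, and $\psi$ is this isometry there. Let $V$ be the union of the components of $V_0$ that meet the collar. We shall prove that $V=\Omega$.

\medskip
{\it Step 1. Choice of a ball.} Suppose that $V\neq\Omega$. Since $\Omega$ is connected, $V$ has a boundary point in $\Omega$. Take a point of $V$ close to it, and the largest open ball $B_1\subset V$ with this center. Then $\overline B_1\subset\Omega$, and $\partial B_1$ contains a point $q\notin V$. By Lemma \ref{lma:reg}, $\psi$ extends smoothly from $\R\times B_1$ to $\R\times\overline B_1$. The extension is isometric and satisfies (\ref{eq:match}).

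The point $\hat q=\varphi(q)$ lies in $\hat\Omega$. It is not on an obstacle, since otherwise $u^f(t,q)=0$ for all $f$, contrary to Lemma \ref{lma:sep}. It is not on $\partial\Omega_0$, since $\varphi$ is injective on $V$ and the points near $\partial\Omega_0$ are already images of points near $\partial\Omega_0$.

Extend $a$ and $\varphi$ smoothly, in any way, from $\overline B_1$ to a neighborhood of $q$. The extension of $\varphi$ is a local diffeomorphism at $q$. The function $t\circ\psi^{-1}=\hat t-a\circ\varphi^{-1}$ has a time-like differential over $\hat q$. By Lemma \ref{lma:time}, it agrees near $\R\times\{\hat q\}$ with a time function for $\hat g$. Choose a smaller ball $B\subset B_1$ with $q\in\partial B$, so small that $\varphi$ embeds $\overline B$ in the neighborhood where the two functions agree. We shall not use the arbitrary extension again. Put
$$
X=\overline\Omega\setminus B,\qquad\hat X=\overline{\hat\Omega}\setminus\varphi(B),\qquad S=\partial B.
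$$
The sets $X$ and $\hat X$ are connected because $n\geq2$. Identify $S$ with $\varphi(S)$, and use the new time function on $\R\times\hat X$. Then $\psi$ is the identity on $\R\times S$.

\medskip
{\it Step 2. The backward DN operators of $X$ and $\hat X$ agree on $\R\times S$.} Let $h\in C_0^\infty(\R\times S)$. Let $v$ be the solution of $Lv=0$ in $\R\times X$ that vanishes for $t\gg0$, equals $h$ on $\R\times S$, and is zero on $\R\times\partial\Omega$. Extend $v$ smoothly into $\R\times B$, keeping it zero for $t\gg0$. Then $F=Lv$ is smooth and vanishes outside $\R\times B$.

Define $\hat F=F\circ\psi^{-1}$ on $\R\times\varphi(B)$ and $\hat F=0$ elsewhere. This function is smooth, and $\hat F\circ\psi=F$ on $\R\times V$ because $\varphi$ is injective. Let $\hat v$ solve $\hat L\hat v=\hat F$ in $\R\times\hat\Omega$, with zero Dirichlet data and with $\hat v=0$ for large times. By (\ref{eq:green}) and (\ref{eq:match}), for every $f$,
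$$
\int_{\R\times\partial\Omega_0}fNv\,dA=\int u^fF\,dV=\int\hat u^f\hat F\,d\hat V=\int_{\R\times\partial\Omega_0}f\hat N\hat v\,d\hat A.
$$
Here $dA=d\hat A$ by Lemma \ref{lma:bdry}. So $v-\hat v\circ\psi$ has zero Dirichlet and Neumann data on $\R\times\partial\Omega_0$. It solves the homogeneous equation in $\R\times V$, and therefore vanishes there by Lemma \ref{lma:uc}. In particular, $v=\hat v\circ\psi$ on $\R\times\overline B$. Thus the restriction of $\hat v$ to $\R\times\hat X$ is the backward solution with the data $h$, and $\hat N\hat v=Nv$ on $\R\times S$.

\medskip
{\it Step 3. Crossing the sphere.} Theorem \ref{theo:loc} gives a stationary isometry $\psi'$ between collars of $S$ in $X$ and $\hat X$, equal to $\psi$ on $\R\times S$. Both $\psi$ and $\psi'$ send the unit normal pointing out of $B$ to the unit normal pointing out of $\varphi(B)$. So their first derivatives agree on $\R\times S$. By (\ref{eq:chr}), all their derivatives agree there.

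Hence $\psi|_{\R\times\overline B}$ and $\psi'$ form a smooth stationary isometry over a connected neighborhood $O$ of $\overline B$. It satisfies (\ref{eq:match}) over $B$, and so over $O$ by Lemma \ref{lma:uc}. Therefore $O\subset V$. This contradicts $q\notin V$, and we have proved that $V=\Omega$.

\medskip
Exchanging the two metrics, we obtain a stationary isometry $\hat\psi:\R\times\hat\Omega\to\R\times\Omega$ with $\hat u^f=u^f\circ\hat\psi$ for all $f$. By Lemma \ref{lma:sep}, $\psi$ and $\hat\psi$ are inverse to each other. By Lemma \ref{lma:reg}, they extend smoothly to the closures, and the extensions are still inverse to each other. Finally, $\psi$ is the identity on $\R\times\partial\Omega_0$ by its construction in the collar.
\end{proof}

\begin{thebibliography}{CJLT}
\bibitem[A]{A} Araki, H., 1963, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, J. Math. Phys. 4, 1343--1362.
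\bibitem[AFO]{AFO} Alexakis, S., Feizmohammadi, A., Oksanen, L., 2022, Lorentzian Calder\'on problem under curvature bounds, Invent. Math. 229, 87--138.
\bibitem[B]{B} Belishev, M., 1997, Boundary control in reconstruction of manifolds and metrics (the BC method), Inverse Problems 13, R1--R45.
\bibitem[BK]{BK} Belishev, M., Kurylev, Y., 1992, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), Comm. PDE 17, 767--804.
\bibitem[CJLT]{CJLT} Chen, L., Jiang, Y., Liu, H., Tao, L., 2026, Global recovery of Lorentzian principal geometry from the hyperbolic Dirichlet-to-Neumann map, arXiv:2608.29332.
\bibitem[E1]{E1} Eskin, G., 2006, A new approach to hyperbolic inverse problems, Inverse Problems 22, 815--831.
\bibitem[E2]{E2} Eskin, G., 2007, A new approach to hyperbolic inverse problems II: global step, Inverse Problems 23, 2343--2356.
\bibitem[E3]{E3} Eskin, G., 2008, Optical Aharonov-Bohm effect: an inverse hyperbolic problems approach, Comm. Math. Phys. 284, 317--343; arXiv:0707.2835.
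\bibitem[E4]{E4} Eskin, G., 2017, Inverse problems for general second order hyperbolic equations with time-dependent coefficients, Bull. Math. Sci. 7, 247--307; arXiv:1503.00825.
\bibitem[H1]{H1} H\"ormander, L., 1985, The Analysis of Linear Partial Differential Operators III (Berlin: Springer).
\bibitem[H2]{H2} H\"ormander, L., 1997, On the uniqueness of the Cauchy problem under partial analyticity assumptions, in Geometrical Optics and Related Topics (Boston: Birkh\"auser), 179--219.
\bibitem[KKL]{KKL} Katchalov, A., Kurylev, Y., Lassas, M., 2001, Inverse Boundary Spectral Problems (Boca Raton: Chapman \& Hall).
\bibitem[KOP]{KOP} Kurylev, Y., Oksanen, L., Paternain, G., 2018, Inverse problems for the connection Laplacian, J. Differential Geom. 110, 457--494.
\bibitem[LL]{LL} Laurent, C., L\'eautaud, M., 2019, Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves, J. Eur. Math. Soc. 21, 957--1069; arXiv:1506.04254.
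\bibitem[LLS]{LLS} Lassas, M., Liimatainen, T., Salo, M., 2020, The Poisson embedding approach to the Calder\'on problem, Math. Ann. 377, 19--67; arXiv:1806.04954.
\bibitem[LO]{LO} Lassas, M., Oksanen, L., 2014, Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets, Duke Math. J. 163, 1071--1103.
\bibitem[LTU]{LTU} Lassas, M., Taylor, M., Uhlmann, G., 2003, The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary, Comm. Anal. Geom. 11, 207--221.
\bibitem[ORS]{ORS} Oksanen, L., Rakesh, Salo, M., 2026, Semiglobal uniqueness for the Lorentzian Calder\'on problem, arXiv:2608.13116.
\bibitem[OS]{OS} Oksanen, L., Sarkkinen, M., 2026, Counterexamples to the Lorentzian Calder\'on problem, arXiv:2604.20320.
\bibitem[RZ]{RZ} Robbiano, L., Zuily, C., 1998, Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients, Invent. Math. 131, 493--539.
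\bibitem[SY]{SY} Stefanov, P., Yang, Y., 2018, The inverse problem for the Dirichlet-to-Neumann map on Lorentzian manifolds, Anal. PDE 11, 1381--1414.
\bibitem[T]{T} Tataru, D., 1995, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. PDE 20, 855--884.
\end{thebibliography}

\end{document}
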